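\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\dd}{\mathrm d}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\lp}{\lessapprox}
\begin{document}

\begin{center}
{\Large\bf Many-body chaos fills the light cone\\ across a thermal phase transition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We determine the butterfly velocity of classical (2+1)D $\varphi^4$ theory in thermal equilibrium. In the continuum it equals the speed of light $c$ at every nonzero coupling: in the disordered phase, at the Ising transition and in the ordered phase. This follows from an inequality that we prove uniformly in the volume. Up to a power of time, the out-of-time-ordered correlator (OTOC) in a spacetime cell is at least as large as in any cell in its causal past. The velocity-dependent Lyapunov exponent therefore obeys $0\le(1-|v|/c)\lambda_L\le\lambda(v)\le(1+|v|/c)\lambda_L$ for all $|v|<c$. Exponential growth along one timelike ray forces exponential growth along all of them. The subluminal velocity seen in lattice simulations, and its maximum at the transition, are thus not asymptotic properties of the field theory.

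\tableofcontents

\section{Introduction}

A local perturbation of a chaotic many-body system both grows and spreads. The two effects are summarized by the velocity-dependent Lyapunov exponent $\lambda(v)$, the growth rate of the OTOC along the ray $x=vt$ \cite{DK,KHN}. Its value at rest is the Lyapunov exponent $\lambda_L$, and it turns negative at the butterfly velocity $v_B$. In a relativistic theory causality gives $v_B\le c$. How much of the light cone is actually occupied by chaos is a dynamical question.

Schuckert and Knap \cite{SK} addressed this question by simulating classical $\varphi^4$ theory in two spatial dimensions. They found ballistic spreading at all couplings studied, with $v_B\approx0.85c$ in the quantum critical regime and a maximum of about $0.89c$ near the thermal transition. They interpreted these values as properties of the continuum theory. Later simulations of classical spin models found other behaviour at thermal transitions, including a minimum of $v_B$ \cite{RB,BBM}. For the quantum $O(N)$ model, an approximate large-$N$ calculation gave $v_B\approx c$ with an estimated accuracy of ten percent \cite{CS}. The general results we know of limit spreading or growth from above. Examples are the propagation bounds for anharmonic lattices \cite{MPPT,BCDM} and the quantum bound on $\lambda(v)$ of Ref.~\cite{MS}. A lower bound must exclude cancellations in an interacting, deterministic evolution at arbitrarily late times.

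Here we prove such a bound for the model of Ref.~\cite{SK} with the cutoff removed. It gives $v_B=c$ exactly and compares the growth rates on any two timelike rays. There is no expansion in the coupling, no kinetic approximation and no assumption of mixing. We use only that thermal modes of very high momentum are nearly free, whatever the long wavelengths do. When these modes cross a perturbed region, they carry a record of the perturbation away at the speed of light. We show that the record can be read out with a loss that is polynomial in time.

Two earlier ideas are related to this mechanism. In Ref.~\cite{RRBM}, scattering of quasiparticles seeds secondary light cones in a classical magnet. In the theory of inverse problems, interacting waves \cite{KLU} and external noise \cite{HLO} are used to probe inaccessible regions. In our case the probe is the thermal field itself, which is correlated with the perturbation it measures. We therefore need estimates that hold for all perturbations at once.

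Section~\ref{sec:model} defines the model and the OTOC. Section~\ref{sec:probe} constructs the probe. Section~\ref{sec:chaos} states the main result and derives its consequences for the Lyapunov exponent, the butterfly velocity and single runs. The appendices contain the estimates and complete the proofs.

\section{Real scalar field theory in the continuum}\label{sec:model}

\paragraph{Model.} As in Ref.~\cite{SK}, we set $c=1$, measure lengths in units of the inverse one-loop mass $1/M$, and measure the field in units of $\sqrt T$. The only parameter is $\G=\lambda T/M^2>0$, where $\lambda$ is the quartic coupling. The transition is found numerically at $\G_c\approx61.4$.

Space is a torus of side $L$. Let $\langle\cdot\rangle_0$ be the Gaussian average in which $\varphi$ has covariance $(1-\Delta)^{-1}$ and $\pi$ is an independent white noise. The one-loop mass counterterm amounts to Wick ordering with respect to this average. Thermal averages without a cutoff are
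\begin{equation}
\langle\mathcal O\rangle=Z^{-1}\Big\langle\mathcal O\,\exp\Big(-\frac{\G}{4!}\int\wick{\varphi^4}\,\dd^2x\Big)\Big\rangle_0 .
\end{equation}

\paragraph{Dynamics.} We write $s$ for the running time and keep $t$ for the time of observation. The equation of motion is
\begin{equation}\label{eq:eom}
P\varphi=-J,\qquad P=\partial_s^2-\Delta+1,\qquad J=\frac{\G}{6}\wick{\varphi^3},\qquad\pi=\partial_s\varphi .
\end{equation}
For almost all thermal initial data it has a global solution, and the flow preserves the thermal measure \cite{OT,BL}. This is all that we use about the nonlinear dynamics.

\paragraph{Out-of-time-ordered correlator.} An infinitesimal real force $F$ produces a perturbation $\psi=\delta\varphi$, the retarded solution of
\begin{equation}\label{eq:lin}
(P+V)\psi=F,\qquad V=\frac{\G}{2}\wick{\varphi^2}.
\end{equation}
A momentum kick at the origin gives the response $R(x,s)=\delta\varphi(x,s)/\delta\pi(0,0)$, and the classical OTOC is $\langle R^2\rangle$. In the continuum we define $R=R_0+R_1$, where
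\begin{equation}\label{eq:R}
R_0=\mathbf 1_{\{s>|x|\}}\frac{\cos\sqrt{s^2-x^2}}{2\pi\sqrt{s^2-x^2}},\qquad (P+V)R_1=-VR_0 .
\end{equation}
Appendix~\ref{app:lin} shows that $R_1$ is well defined and locally square integrable. We integrate the OTOC over a cell of fixed size,
\begin{equation}
\CC(z)=\int_{B(z,2)}\langle R(x,s)^2\rangle\,\dd^2x\,\dd s .
\end{equation}
Here $B(z,d)$ is the Euclidean spacetime ball of radius $d$ about $z=(X,t)$.

\paragraph{Conventions.} We write $\psi(g)=\int\psi g\,\dd^2x$ for the pairing at fixed time, and $\|\psi\|_A$ for the $L^2$ norm on a spacetime set $A$. The Sobolev spaces $H^m$ are taken on $\mathbb R^2$, with $\varphi$ extended periodically. We assume $L\ge10t$, so perturbations do not reach around the torus. The letter $K$ denotes an absolute exponent that may change from line to line. Constants $C$, and those implicit in $\lesssim$, depend only on $\G$ and on fixed cutoff functions. Throughout, $t$ exceeds a threshold that depends only on $\G$.

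\section{Hard quasiparticles as a probe of the perturbation}\label{sec:probe}

We construct a linear functional of $\psi$ that travels along a light ray. Up to a small error, its rate of change measures $\psi$ at one chosen point of the ray. Choose coordinates in which this point is the origin and the ray is $x=es$, with $e=(1,0)$ and $|s|\le2t$. Fix a resolution $0<\ell\le1$ and a momentum scale $N\ge100t^2/\ell$. The notation $A\lp B$ means $A\le C\ell^{-K}B$.

\paragraph{Almost conserved amplitudes.} Let $\chi$ be a smooth real function that equals $1$ for $|x|\le2$ and vanishes for $|x|\ge3$. For $|k|\sim N$ and $\hat k=k/|k|$, define a wave packet and its thermal amplitude by
\begin{equation}
v_k=|k|^{-1}\chi(x-\hat ks)\,e^{i(k\cdot x-|k|s)},\qquad Q_k=\pi(\partial_sv_k)+\varphi\big((1-\Delta)v_k\big).
\end{equation}
The Gaussian covariance and Eq.~\eqref{eq:eom} give the exact relations
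\begin{equation}\label{eq:Q}
\langle\varphi(x)Q_k\rangle_0=v_k(x,s),\qquad \dot Q_k=-J(\partial_sv_k)+\pi(Pv_k).
\end{equation}
Applying $P$ to $v_k$ replaces $\chi$ by $\chi-\partial_\perp^2\chi$, where $\partial_\perp$ is the derivative transverse to $k$. Hence $Pv_k$ is of order $1/N$. The force $J$ has little weight at momentum $k$, so $\dot Q_k$ is small while $Q_k$ is of order one.

\paragraph{Nearly collinear scattering.} Let $\chi_\ell\ge0$ be a smooth mollifier with integral one, supported in $|x|\le\ell$. We test the perturbation against the narrow packets
\begin{equation}
u_p=\chi_\ell(x-es)\,e^{ip(x_1-s)},\qquad b_p=(\partial_s\psi)(u_p)-\psi(\partial_su_p).
\end{equation}
Here too $P$ acts only on the envelope, replacing $\chi_\ell$ by $\chi_\ell-\partial_2^2\chi_\ell$. Equation~\eqref{eq:lin} gives $\dot b_p=F(u_p)-\psi(Pu_p)-\psi(Vu_p)$.

We combine $u_p$ with two thermal packets of total momentum $pe$,
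\begin{equation}
k=(\alpha,q),\qquad k'=(\beta,-q),\qquad p=\alpha+\beta,\qquad\alpha,\beta\in[N,2N],\quad q\ge0 .
\end{equation}
The detuning $\nu=|k|+|k'|-p$ increases with $q$ from zero. We keep only $\nu\le1/\ell$. Then $|k|,|k'|\le3N$ and $q^2\le5N/\ell$. The centres of both thermal packets stay within distance one of $es$, so their envelopes equal $1$ on the support of $u_p$.

Let $\theta$ be a real even Schwartz function with integral one and with $\hat\theta$ supported in $[-1,1]$. Put $h(\nu)=\hat\theta(\ell\nu)/\pi$, so that
\begin{equation}\label{eq:theta}
\mathrm{Re}\int_0^{1/\ell}h(\nu)e^{i\nu s}\dd\nu=\theta_\ell(s):=\ell^{-1}\theta(s/\ell).
\end{equation}
We superpose the triples of packets with the weight $W=N^{-2}|k||k'|\,h(\nu)\,\partial_q\nu$ and define
\begin{equation}
Y_p=\int_{\alpha+\beta=p}W\,\bar Q_k\bar Q_{k'}\,\dd\alpha\,\dd q,\qquad
\Theta=\int Y_pu_p\,\dd p,\qquad I=\int Y_pb_p\,\dd p .
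\end{equation}
The functional $I$ is the probe. It satisfies
\begin{equation}\label{eq:Idot}
\dot I=-\psi(V\Theta)+F(\Theta)-\psi\Big(\int Y_pPu_p\,\dd p\Big)+\int\dot Y_pb_p\,\dd p .
\end{equation}

\paragraph{Signal.} Contract the two fields in $V$ with $\bar Q_k$ and $\bar Q_{k'}$, using Eq.~\eqref{eq:Q}. The spatial phases cancel, and changing variables from $q$ to $\nu$ gives
\begin{equation}\label{eq:signal}
\langle V\Theta\rangle_0=\G\int W\,u_p\bar v_k\bar v_{k'}\,\dd\alpha\,\dd\beta\,\dd q
=\G\,\chi_\ell(x-es)\int_0^{1/\ell}h(\nu)e^{i\nu s}\dd\nu .
\end{equation}
By Eq.~\eqref{eq:theta}, the real part is $\G$ times an approximate delta function at the spacetime origin. It does not depend on $N$.

\paragraph{Noise.} The fluctuations around this signal decrease with $N$ when they are measured in a negative Sobolev norm. This remains true in the interacting ensemble.

\begin{lemma}\label{lem:noise}
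For $|s|\le2t$ put
\[
\Xi(s)=N^{-3/4}\|Y\|_{L^2(\dd p)}+N^{9/40}\|\dot Y\|_{L^2(\dd p)}+N^{1/10}\big\|V\Theta-\langle V\Theta\rangle_0\big\|_{H^{-7/8}} .
\]
Then $\langle\Xi(s)^r\rangle^{1/r}\lp r^2$ for all $r\ge2$, uniformly in $s$, $N$, $L$ and the choice of ray.
\end{lemma}

The proof is in App.~\ref{app:noise}. By Eq.~\eqref{eq:Q}, $\Xi(s)$ depends only on the fields at time $s$ in a disc of radius $4$. The lemma is thus a local statement about equilibrium. For this reason it is insensitive both to chaos and to a diverging correlation length.

\section{Many-body chaos}\label{sec:chaos}

For $z=(X,t)$ and $z'=(X',t')$ we write $z'\prec z$ if $t-t'\ge|X-X'|+4$. The margin keeps the cells away from the singularity of $R_0$ on the light cone. The following is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. For every $\G>0$ there is a time $t_0$ such that, for all $z=(X,t)$ with $0\prec z$, $t\ge t_0$ and $L\ge10t$,
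\begin{equation}\label{eq:main}
\CC(z)\ge t^{-K},\qquad\text{and}\qquad\CC(z)\ge t^{-K}\,\CC(z')\quad\text{whenever }0\prec z'\prec z .
\end{equation}
\end{theorem}

\paragraph{Outline of the proof.} Integrate Eq.~\eqref{eq:Idot} along a light ray, starting before the perturbation exists. The final value of $I$ is then the value of $\psi$ at the chosen point, times $-\G$, plus noise. Any point in the past of $z$ can be joined to $z$ by two light rays. Two readouts therefore bound $\psi$ in the whole past cone by $\psi$ near $z$, plus a small multiple of its norm in a slightly larger cone. Iterating over nested cones removes this remainder. The second bound in Eq.~\eqref{eq:main} follows, and the first holds because the past cone contains the source. Appendices~\ref{app:ray} and~\ref{app:proof} give the details.

\subsection{Lyapunov exponent}

With the normalization of $\lambda_L$ used in Ref.~\cite{SK}, we define
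\begin{equation}\label{eq:lambda}
\lambda(v)=\limsup_{t\to\infty}\frac1{2t}\ln\Big[\liminf_{L\to\infty}\CC(vt,t)\Big],\qquad\lambda_L=\lambda(0).
\end{equation}
No limit is assumed to exist, and the value $+\infty$ is allowed. What follows also holds if upper and lower limits are interchanged in either place.

\begin{corollary}\label{cor}
Let $\G>0$ and $|u|,|v|<1$. Then $\lambda(v)\ge0$, and
\begin{equation}\label{eq:compare}
\lambda(v)\ge\tau\lambda(u)\qquad\text{whenever }0<\tau<1\text{ and }|v-\tau u|<1-\tau .
\end{equation}
In particular,
\begin{equation}\label{eq:twosided}
(1-|v|)\,\lambda_L\le\lambda(v)\le(1+|v|)\,\lambda_L .
\end{equation}
\end{corollary}

\begin{proof}
For large $t$, the points $z=(vt,t)$ and $z'=(\tau ut,\tau t)$ satisfy $0\prec z'\prec z$. Equation~\eqref{eq:main} is uniform in $L$, so it gives $\lambda(v)\ge0$ and Eq.~\eqref{eq:compare}. For the lower bound in Eq.~\eqref{eq:twosided}, take $u=0$ and let $\tau$ increase to $1-|v|$. For the upper bound, take $v=0$ in Eq.~\eqref{eq:compare} and let $\tau$ increase to $1/(1+|u|)$.
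\end{proof}

\paragraph{Chaos on one ray implies chaos on all.} By Eq.~\eqref{eq:twosided}, $\lambda(v)$ either vanishes on every timelike ray or is strictly positive on every timelike ray. For parallel velocities, Eq.~\eqref{eq:compare} also shows that $\lambda(v)/(1-|v|)$ is nondecreasing in $|v|$.

\subsection{Butterfly velocity}

\paragraph{Exact value.} Outside the light cone the OTOC vanishes, so $\lambda(v)=-\infty$ for $|v|>1$. Together with Corollary~\ref{cor}, and restoring $c$, this gives
\begin{equation}
v_B:=\sup\{|v|:\lambda(v)\ge0\}=c\qquad\text{for every }\G>0 .
\end{equation}
This statement is unconditional. If $\lambda_L>0$, as the simulations indicate, then $\lambda(v)$ has no zero at all inside the cone. The butterfly velocity has no feature at $\G_c$ and does not drop in the ordered phase.

\paragraph{Comparison with lattice simulations.} Near $\G_c$, Ref.~\cite{SK} reports $\lambda_L\approx0.44M$ and a zero of $\lambda(v)$ at about $0.89c$. For this value of $\lambda_L$, Eq.~\eqref{eq:twosided} requires $\lambda(0.89c)\gtrsim0.05M$. The reported profile therefore cannot be the late-time profile of the continuum theory.

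We do not question the data themselves, which were taken at lattice spacing $0.2/M$ and times of order $30/M$. Our proof uses momenta that grow as a large power of $t$, and these are absent on a fixed lattice. Moreover, the factor $t^{-K}$ allows the finite-time exponent to fall below the bound by $K\ln t/2t$. The theorem concerns the limit in which the cutoff is removed before $t\to\infty$.

\subsection{Fluctuations}

An averaged OTOC can be dominated by rare initial conditions. Our lower bounds do not rely on them. Fix a smooth force $f\ge0$ with integral one, supported in $B(0,1/4)$, and let $\psi_f$ be the perturbation it produces. Let $D_0$ be the past light cone of $z$, including its interior.

\begin{theorem}\label{thm:run}
Under the assumptions of Theorem~\ref{thm:main}, with probability at least $1-\exp(-t^{19})$,
\begin{equation}
\|\psi_f\|_{B(z,1)}\ge t^{-K}\max\big\{1,\|\psi_f\|_{D_0}\big\}.
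\end{equation}
\end{theorem}

Thus, in all but a superexponentially small fraction of runs, any amplification reached in the past of $z$ is still present near $z$, up to a power of time.

\section{Discussion and Outlook}

We have shown that the butterfly cone of classical $\varphi^4$ theory in two spatial dimensions coincides with the light cone. We have also shown that the growth rates on all timelike rays are comparable. The critical modes enter the proof only through a local equilibrium bound that holds at every coupling. This explains why critical slowing down cannot slow the spreading of the OTOC.

Several questions remain open. We have not proved that $\lambda_L$ is positive or that it is finite, and we have not derived its dependence on $\G$. Our exponent $K$ is large and certainly not optimal, so we do not estimate the time at which the asymptotic profile becomes visible. It would be useful to know how the lattice butterfly velocity behaves when late times are taken first and the spacing is then sent to zero.

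Finally, the proof uses the classical occupation of arbitrarily hard modes. It does not apply to the quantum theory, in which thermal occupation ends at momenta of order $T$. Conversely, it shows that the asymptotic butterfly velocity of the classical theory is fixed by modes for which the classical approximation to the quantum theory is not valid. Matching static long-distance parameters is therefore not enough to justify a classical calculation of the quantum butterfly velocity.

\appendix

\section{Local comparison with the free field}\label{app:compare}

The next lemma is a standard consequence of the chessboard and checkerboard estimates \cite{GRS,FS,GJ}. We give the argument to show that it is uniform in $L$ and valid for all $\G$.

\begin{lemma}\label{lem:compare}
There is an absolute $p_0\ge1$ with the following property. If $L\ge20$ and $\mathcal O\ge0$ depends only on $(\varphi,\pi)$ inside a square of side $10$, then
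$\langle\mathcal O\rangle\le C\langle\mathcal O^{2p_0}\rangle_0^{1/(2p_0)}$.
\end{lemma}

\begin{proof}
The momentum has the same law in both ensembles and is independent of $\varphi$. By conditioning on $\pi$ and using Jensen's inequality, we may assume that $\mathcal O$ depends only on $\varphi$. Tile the torus by $n$ squares with side in $[10,20)$, an even number in each direction, such that the first contains the given square. Let $U_j$ be the interaction in square $j$, and let $\mathcal O_j$ be the reflected copy of $\mathcal O$ there. Reflection positivity gives the chessboard estimate $\langle\mathcal O\rangle\le\langle\prod_j\mathcal O_j\rangle^{1/n}$. Jensen's inequality gives $Z\ge1$.

Choose smooth cutoffs $\chi_j$ that equal $1$ on square $j$ and have bounded overlap. Then $\sum_j\|\chi_ju\|_{H^1}^2\le p_0\|u\|_{H^1}^2$ on the torus, for an absolute $p_0$. By duality,
\[
\Big\langle\Big|\sum_j\varphi(g_j)\Big|^2\Big\rangle_0\le p_0\sum_j\langle|\varphi(g_j)|^2\rangle_0
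\]
for test functions $g_j$ supported in square $j$. Under this covariance condition, the Gaussian H\"older inequality \cite{CDP} states that $\langle\prod_jA_j\rangle_0\le\prod_j\langle A_j^{p_0}\rangle_0^{1/p_0}$ for nonnegative functions $A_j$ of the respective squares. It extends from finitely many variables by martingale approximation. Hence
\[
\langle\mathcal O\rangle\le\big\langle(\mathcal Oe^{-U_1})^{p_0}\big\rangle_0^{1/p_0}
\le\langle\mathcal O^{2p_0}\rangle_0^{1/(2p_0)}\langle e^{-2p_0U_1}\rangle_0^{1/(2p_0)} .
\]
The last factor is bounded uniformly in $L$ by Nelson's estimate \cite{Simon,GJ}.
\end{proof}

Let $A$ be a Hilbert-space-valued polynomial of degree $n\le4$ in the fields in such a square. Lemma~\ref{lem:compare} and Gaussian hypercontractivity \cite{Simon} give
\begin{equation}\label{eq:hyper}
\langle\|A\|^r\rangle^{1/r}\le Cr^{n/2}\langle\|A\|^2\rangle_0^{1/2},\qquad r\ge2 .
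\end{equation}

\section{Estimate of the noise}\label{app:noise}

By Eq.~\eqref{eq:hyper} and invariance of the thermal measure, Lemma~\ref{lem:noise} reduces to bounds on Gaussian second moments. In this appendix, the size of a random quantity means its root mean square under $\langle\cdot\rangle_0$.

\paragraph{Four elementary facts.}
(a) Let $a$ be an envelope supported in a unit disc, whose derivatives up to second order are $\lp1$. For $\gamma\in L^2([2N,4N])$ and $|m|\le1$,
\begin{equation}\label{eq:sup}
\Big\|a(x)\int\gamma_pe^{ipx_1}\dd p\Big\|_{H^m}\lp N^m\|\gamma\|_{L^2}.
\end{equation}
To see this, first replace $a$ by a cutoff in $x_2$ alone and use Plancherel's theorem. Then multiply by $a$, which is bounded on $H^m$.

(b) For $n=1,2,3$, the Gaussian power spectrum of $\wick{\varphi^n}$ is $n!$ times the $n$-fold convolution of $(1+\xi^2)^{-1}$. It is $\lesssim(1+|\xi|)^{-2+1/20}$, uniformly in $L$. So for a smooth envelope $a$ of unit scale, $\wick{\varphi^n}(ae^{ik\cdot x})$ has size $\lesssim|k|^{-39/40}$. Convolving the spectrum with $(1+|\xi|)^{-2m}$ gives, for deterministic $g$,
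\begin{equation}\label{eq:mult}
\big\langle\|\wick{\varphi^n}g\|_{H^{-m}}^2\big\rangle_0\lesssim\|g\|_{H^{-m+1/40}}^2,\qquad m=\tfrac18,\ \tfrac78 .
\end{equation}
In particular, $\dot Q_k$ has size $\lesssim N^{-39/40}$ by Eq.~\eqref{eq:Q}.

(c) The covariance $\langle Q_k\bar Q_{\tilde k}\rangle_0$ is a Fourier coefficient, at $k-\tilde k$, of a smooth envelope of unit scale. It is $\lesssim(1+|k-\tilde k|)^{-3}$. Schur's test gives, for deterministic vectors $g_k$ in any Hilbert space,
\begin{equation}\label{eq:bessel}
\Big\langle\Big\|\int\bar Q_kg_k\,\dd^2k\Big\|^2\Big\rangle_0\lesssim\int\|g_k\|^2\,\dd^2k .
\end{equation}
In the same way, $\langle\bar Q_k\bar Q_{k'}\rangle_0$ and $\langle\dot{\bar Q}_k\bar Q_{k'}\rangle_0$ decay faster than any power of $N$, because $|k+k'|\ge2N$.

(d) The kernel of a Wick product is the symmetrized tensor product of the kernels of its factors. Symmetrization does not increase the Hilbert norm. Up to a combinatorial constant, a superposition of Wick products can therefore be estimated as if the factors came from independent copies of the field.

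\paragraph{The weight.} We have $q\lp N^{1/2}$ and $\partial_q\nu\le2q/N$. Hence
\begin{equation}\label{eq:W}
|W|\lp N^{-1/2},\qquad\int|W|^2\dd\alpha\,\dd\beta\,\dd q\lp N^{3/2},\qquad\int_{\alpha+\beta=p}|W|\,\dd\alpha\,\dd q\lp N .
\end{equation}

\paragraph{Bound on $Y$.} The mean of $Y_p$ is negligible by (c). For its Wick-ordered part $Y_p^\circ$, use (d) and apply Eq.~\eqref{eq:bessel} in the variable $k'=pe-k$. The variance is $\lesssim\int|W|^2\dd\alpha\,\dd q$. Integrating over $p$ shows that $\|Y\|_{L^2(\dd p)}$ and $\|Y^\circ\|_{L^2(\dd p)}$ have size $\lp N^{3/4}$.

\paragraph{Bound on $\dot Y$.} By symmetry it suffices to treat $\dot{\bar Q}_k\bar Q_{k'}$. Wick's theorem gives
\[
\dot{\bar Q}_k\bar Q_{k'}=\wick{\dot{\bar Q}_k\bar Q_{k'}}-V\big(\bar v_{k'}\,\partial_s\bar v_k\big)+\langle\dot{\bar Q}_k\bar Q_{k'}\rangle_0 .
\]
The first term is estimated like $Y^\circ$, with the extra factor $N^{-39/40}$ from (b). It contributes $\lp N^{3/4-39/40}=N^{-9/40}$ to the size of $\|\dot Y\|_{L^2(\dd p)}$.

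In the second term, the test function has amplitude of order $1/N$ and wave vector $-pe$. This term thus has size $\lesssim N^{-79/40}$. By the last bound in Eq.~\eqref{eq:W} and the triangle inequality, it contributes $\lp N^{-79/40}\cdot N\cdot N^{1/2}=N^{-19/40}$. The third term is negligible.

\paragraph{Bound on $V\Theta$.} The mean of $Y_p$ is again negligible, now by Eq.~\eqref{eq:mult}. For the rest we use
\[
\wick{\varphi^2}\;\wick{\bar Q_k\bar Q_{k'}}=\wick{\varphi^2\bar Q_k\bar Q_{k'}}+2\bar v_k\,\wick{\varphi\bar Q_{k'}}+2\bar v_{k'}\,\wick{\varphi\bar Q_k}+2\bar v_k\bar v_{k'} .
\]
The last term produces the signal in Eq.~\eqref{eq:signal}.

By (d) and Eq.~\eqref{eq:mult}, the size of the quartic contribution in $H^{-7/8}$ is bounded by the size of $\int Y_p^\circ u_p\,\dd p$ in $H^{-17/20}$. By Eq.~\eqref{eq:sup}, this is $\lp N^{3/4-17/20}=N^{-1/10}$.

In the same way, the first quadratic contribution is bounded by the size in $H^{-17/20}$ of
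\[
\int Wu_p\bar v_k\bar Q_{k'}\,\dd\alpha\,\dd\beta\,\dd q=\chi_\ell(x-es)\int m(k')\,e^{ik'\cdot x}\,\bar Q_{k'}\,\dd^2k' ,
\]
where $m(k')=\int W|k|^{-1}e^{i(|k|-p)s}\dd\alpha$. We have $|m|\lp N^{-1/2}$, and $k'$ ranges over an area $\lp N^{3/2}$. Equation~\eqref{eq:bessel} gives the size $\lp N^{1/4-17/20}$. The other quadratic term is treated identically. This proves Lemma~\ref{lem:noise}. \qed

\section{The linearized equation}\label{app:lin}

We consider times $s\le t+2$ and forces supported in $\{s\ge-1,\ |x|\le s+2\}$. We write $\|F\|_+=\|F\|_{L^2_sH^{7/8}}$ and $\|F\|_-=\|F\|_{L^2_sH^{-1/8}}$. We assume $\|F\|_-<\infty$ and allow $\|F\|_+=\infty$.

\paragraph{Size of the potential.} Let $\VV$ be the norm of $V$ in $L^2([-1,t+2];C^{-1/40})$, after a smooth spatial cutoff that equals $1$ on $|x|\le t+5$. Here $C^{-1/40}$ is the H\"older--Besov space. In the Gaussian ensemble, the $C^{-1/40}$ norm of $\wick{\varphi^2}$ on a unit cell has $L^r$ norm $\lesssim r$ \cite{DPD}. Lemma~\ref{lem:compare}, stationarity and a sum over $O(t^2)$ cells give
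\begin{equation}\label{eq:Vmom}
\langle\VV^r\rangle^{1/r}\lesssim t^{5/2}r .
\end{equation}
The Fourier transform of $R_0(s)$ is $\sin(\omega s)/\omega$ with $\omega=\sqrt{1+\xi^2}$. Hence $R_0(s)$ is bounded in $H^{-1/10}$, uniformly in $s$. Apply Eqs.~\eqref{eq:mult} and~\eqref{eq:hyper} cell by cell. This defines $VR_0$ and gives
\begin{equation}\label{eq:Fmom}
\langle\|VR_0\|_-^r\rangle^{1/r}\lesssim t^{5/2}r .
\end{equation}

\paragraph{Existence and a crude growth bound.} We use the product estimate \cite{BCD}
\begin{equation}\label{eq:prod}
\|V\psi\|_{H^{-1/8}}\lesssim\|V\|_{C^{-1/40}}\|\psi\|_{H^{1/8}} .
\end{equation}
The propagator $\sin(\omega\tau)/\omega$ maps $H^{-1/8}$ to $H^{1/8}$ with norm at most $\tau^{3/4}$. Consider the Duhamel map for Eq.~\eqref{eq:lin} in the norm $\sup_se^{-\Gamma s}\|\psi(s)\|_{H^{1/8}}$. By Cauchy--Schwarz in time, its Lipschitz constant is $\lesssim\VV\Gamma^{-5/4}$. It is a contraction for $\Gamma=C(1+\VV)^{4/5}$. So a unique solution exists, and Picard iteration shows that it propagates no faster than light. The free energy estimate then gives
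\begin{equation}\label{eq:crude}
\sup_{s\le t+2}\big(\|\psi\|_{H^{7/8}}+\|\partial_s\psi\|_{H^{-1/8}}\big)\le\exp\!\big(Ct(1+\VV)^{4/5}\big)\,\|F\|_- .
\end{equation}

\paragraph{Norms on nested cones.} Fix $z=(X,t)$ with $0\prec z$. For $0\le\rho\le1$, let
\[
D_\rho=\{(x,s):|x-X|\le t+\rho-s\}
\]
be the past cone with apex $z_\rho=(X,t+\rho)$. Define
\[
S(\rho)=\inf\Big[\int_{\mathbb R}\big(\|\tilde\psi\|_{H^{7/8}}^2+\|\partial_s\tilde\psi\|_{H^{-1/8}}^2\big)\dd s\Big]^{1/2},\qquad O=\|\psi\|_{B(z,1)} .
\]
The infimum is over all $\tilde\psi$ that agree with $\psi$ on $D_\rho$. The function $S$ is nondecreasing, and $\|\psi\|_{D_\rho}\le S(\rho)$.

Equation~\eqref{eq:Vmom} and Markov's inequality with $r=t^{20}$ give $\VV\le t^{23}$, except with probability $\exp(-t^{20})$. In that case Eq.~\eqref{eq:crude} yields
\begin{equation}\label{eq:S1}
S(1)\le\exp(t^{20})\|F\|_- .
\end{equation}
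We also need a bound that includes the exceptional configurations. The variable $\VV/t^3$ has an exponential tail. Young's inequality gives $Ct\VV^{4/5}\le\delta\VV/t^3+C_\delta t^{17}$ for any $\delta>0$. With Eqs.~\eqref{eq:Fmom} and~\eqref{eq:crude}, we obtain
\begin{equation}\label{eq:fourth}
\langle\|R_1\|_{D_0}^4\rangle\le\exp(Ct^{17}).
\end{equation}

\section{Readout along light rays}\label{app:ray}

Set $w=t^{-21}$. For $0<\epsilon\le1$, abbreviate
\[
E_\epsilon(F)=\min\{\epsilon\|F\|_+,\ (t/\epsilon)^K\|F\|_-\}.
\]

\begin{lemma}\label{lem:ray}
Let $0\le\rho\le1/2$ and $w\le d\le7w$. Let $y'\in D_\rho$, and let $y$ lie on a past-directed light ray from $y'$, at a time $\ge-1$. Outside an event of probability $\exp(-t^{20})$, the following holds for all $F$ simultaneously:
\begin{equation}\label{eq:ray}
\|\psi\|_{B(y,d)}\le\epsilon\,S(\rho+11d)+(t/\epsilon)^K\|\psi\|_{B(y',7d)}+E_\epsilon(F).
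\end{equation}
\end{lemma}

\begin{proof}
Write $S=S(\rho+11d)$ and set $\ell=(\epsilon w/t)^2$. Let $s'$ be the time coordinate of $y'$. Choose a smooth function $0\le\eta(s)\le1$ that equals $1$ for $s\le s'+2d$ and vanishes for $s\ge s'+3d$. For each $\tilde y\in B(y,d)$, build the probe of Sec.~\ref{sec:probe} with origin $\tilde y$, on the ray parallel to the one from $y$ to $y'$.

Along this ray, $|x-X|+s$ is nondecreasing and grows at rate at most $2$. So for $s\le s'+3d$, the tube that supports the $u_p$ lies in the interior of $D_{\rho+11d}$. The part of the tube on which $\eta'\ne0$ lies in $B(y',7d)$.

\emph{Readout.} The probe $I$ vanishes before the force acts, so $\int(\eta\dot I+\eta'I)\,\dd s=0$. Insert Eq.~\eqref{eq:Idot} and separate the signal~\eqref{eq:signal}. By Eq.~\eqref{eq:sup} and the definition of $\Xi$,
\begin{align*}
\big|\psi(V\Theta-\langle V\Theta\rangle_0)\big|+\Big|\psi\Big(\int Y_pPu_p\,\dd p\Big)\Big|&\lp\Xi\,N^{-1/10}\|\psi\|_{H^{7/8}},\\
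\Big|\int\dot Y_pb_p\,\dd p\Big|&\lp\Xi\,N^{1/8-9/40}\big(\|\psi\|_{H^{7/8}}+\|\partial_s\psi\|_{H^{-1/8}}\big),\\
|F(\Theta)|&\lp\Xi\,\min\big\{N^{-1/8}\|F\|_{H^{7/8}},\ N\|F\|_{H^{-1/8}}\big\}.
\end{align*}
Note that $1/8-9/40=-1/10$. On the right we may replace $\psi$ by any $\tilde\psi$ that agrees with it on $D_{\rho+11d}$. For the remaining term, integration by parts in time gives
\[
\int\eta'I\,\dd s=-\int\psi\Big(\partial_s(\eta'\Theta)+\eta'\int Y_p\,\partial_su_p\,\dd p\Big)\dd s .
\]
The test function here is supported in $B(y',7d)$, and its spatial $L^2$ norm is $\lp\Xi N^2$.

Let $g_{\tilde y}$ be the function $\chi_\ell(x-es)\theta_\ell(s)$, centred at $\tilde y$ and multiplied by $\eta$. Since $\psi$ is real, taking real parts and using Cauchy--Schwarz in time gives
\begin{equation}\label{eq:read}
\G\Big|\int\psi(g_{\tilde y})\,\dd s\Big|\lp\|\Xi\|_{L^2_s}\Big[N^{-1/10}S+N^2\|\psi\|_{B(y',7d)}+\min\{N^{-1/8}\|F\|_+,N\|F\|_-\}\Big].
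\end{equation}
Now take the $L^2$ norm over $\tilde y\in B(y,d)$. By Lemma~\ref{lem:noise} and Minkowski's inequality, the resulting random prefactor has $L^r$ norm $\lp t^{1/2}r^2$. Take $r=t^{20}$ and recall that $t\le1/\ell$. The prefactor is then $\lp1$, except with probability $\exp(-t^{20})$. This event does not involve $F$ or $\psi$.

\emph{Resolution.} The norm that defines $S$ controls the spacetime $H^{7/8}$ norm of $\tilde\psi$. Indeed, at spatial wave vector $\xi$ and frequency $\Omega$ we have $|\Omega|^{7/8}\le\omega^{7/8}+|\Omega|\omega^{-1/8}$. Convolution with $\chi_\ell(x-es)\theta_\ell(s)$ therefore changes $\tilde\psi$ by $\lesssim\ell^{7/8}S$ in $L^2$. The factor $\eta$ only affects times at least $d$ later than $\tilde y$. It changes the result by $\lesssim S\int_d^\infty|\theta_\ell|\lesssim S\ell/d$. Hence
\[
\|\psi\|_{B(y,d)}\le\Big\|\int\psi(g_{\tilde y})\,\dd s\Big\|_{L^2(\dd\tilde y)}+\frac\epsilon2S .
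\]
Finally, choose $N=\ell^{-K_1}$ with a sufficiently large absolute $K_1$. The coefficients of $S$ and $\|F\|_+$ obtained from Eq.~\eqref{eq:read} are then at most $\epsilon/2$. The other coefficients are at most a fixed power of $t/\epsilon$.
\end{proof}

\paragraph{Two rays reach every point.} Let $y\in D_\rho$ lie at spatial distance $\sigma$ from the apex $z_\rho$, and a time $\tau\ge\sigma$ before it. Travel from $y$ at the speed of light towards $X$ for a time $(\tau+\sigma)/2$, and call the endpoint $y'$. Travelling back for a time $(\tau-\sigma)/2$ reaches $z_\rho$.

Cover $D_\rho\cap\{s\ge-1\}$ by $n\lesssim t^3w^{-3}$ balls $B(y,w)$ with centres in this set. For each ball, apply Lemma~\ref{lem:ray} to $(y,y')$ with $d=w$ and accuracy $\epsilon_1=\epsilon/(2n)$. Then apply it to $(y',z_\rho)$ with $d=7w$ and accuracy $\epsilon_1(\epsilon_1/t)^K$. Since $B(z_\rho,49w)\subset B(z,1)$, summing over the balls gives
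\begin{equation}\label{eq:two}
\|\psi\|_{D_\rho}\le\epsilon\,S(\rho+77w)+(t/\epsilon)^KO+E_\epsilon(F).
\end{equation}
Below we use Eq.~\eqref{eq:two} for polynomially many values of $\rho$, and for two values of $\epsilon$ that are fixed powers of $t$. By a union bound, all these instances and the bound $\VV\le t^{23}$ hold together with probability at least $1-\exp(-t^{19})$. We call this the good event.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:run}}\label{app:proof}

\paragraph{Recovering regularity.} Work on the good event. Let $\zeta_\rho$ be a smooth cutoff that equals $1$ on $D_\rho$, is supported in $D_{\rho+w}$, and has gradient $\lesssim1/w$. Put
\[
\Lambda_\rho=t(1+\VV)\,\|\zeta_\rho\psi\|_{L^2_sH^{1/8}} .
\]
The retarded solution of $P\tilde\psi=F-V\zeta_\rho\psi$ agrees with $\psi$ on $D_\rho$. Cut it off smoothly after time $t+1$. The free energy estimate and Eq.~\eqref{eq:prod} give
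\begin{equation}\label{eq:reg}
S(\rho)\le C\big(t\|F\|_-+\Lambda_\rho\big).
\end{equation}
For any $\delta>0$ we have $\omega^{1/8}\le\delta\omega^{7/8}+\delta^{-1/6}$. Therefore
\[
\|\zeta_\rho\psi\|_{L^2_sH^{1/8}}\le C\delta w^{-1}S(\rho+w)+\delta^{-1/6}\|\psi\|_{D_{\rho+w}} .
\]
Choose $\delta$ to be a suitable power of $\epsilon/t$. Bound the last term by Eq.~\eqref{eq:two}, with an accuracy that is a higher power of $\epsilon/t$. For $\rho+w\le1/2$ this gives
\begin{equation}\label{eq:key}
\Lambda_\rho\le\epsilon\,S(\rho+78w)+(t/\epsilon)^KO+E_\epsilon(F).
\end{equation}

\paragraph{Iteration.} Let $\rho_j=78jw$ for $j\le j_*=\lfloor t^{21}/200\rfloor$. Equations~\eqref{eq:reg} and~\eqref{eq:key} with $\epsilon=1/t$ give
\[
S(\rho_j)\le\tfrac12S(\rho_{j+1})+t^K\big(O+\|F\|_-\big).
\]
Iterating from $j=1$ leaves the remainder $2^{1-j_*}S(1)$. By Eq.~\eqref{eq:S1}, this is at most $\|F\|_-$. So on the good event, for every $F$,
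\begin{equation}\label{eq:obs}
\|\psi\|_{D_0}\le S(78w)\le t^{K}\big(\|\psi\|_{B(z,1)}+\|F\|_-\big).
\end{equation}

\paragraph{Single runs.} Take $F=f$ and suppose that $O\le1$. Equation~\eqref{eq:obs} gives $S(78w)\le t^{K_0}$ for an absolute $K_0$. The support of $f$ lies in $D_0$. Testing Eq.~\eqref{eq:lin} against $f$ and using Eq.~\eqref{eq:prod}, we find
\[
\|f\|_{L^2}^2=\int\psi_f(Pf+Vf)\,\dd s\le C\Lambda_0 .
\]
Now use Eq.~\eqref{eq:key} with $\rho=0$ and $\epsilon=t^{-K_0-1}$. Since $f$ is smooth, $E_\epsilon(f)\lesssim\epsilon$. Therefore
\[
\|f\|_{L^2}^2\le C\big(t^{-1}+t^KO\big).
\]
The left side is a fixed positive number, so $O\ge t^{-K-1}$ for large $t$. The same bound is trivial if $O>1$. It allows us to absorb $\|f\|_-$ in Eq.~\eqref{eq:obs}, which proves Theorem~\ref{thm:run}.

\paragraph{Thermal average.} By linearity, $\psi_f=\int f(y)R(\,\cdot\,;y)\,\dd y$, where $R(\,\cdot\,;y)$ is the response to a kick at the spacetime point $y$. By stationarity and translation invariance, $R(\,\cdot\,;y)$ has the law of $R(\,\cdot-y)$. Jensen's inequality gives
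\[
\big\langle\|\psi_f\|_{B(z,1)}^2\big\rangle\le\CC(z).
\]
Theorem~\ref{thm:run} then gives the first bound in Eq.~\eqref{eq:main}.

Next let $0\prec z'\prec z$. Then $B(z',2)\subset D_0$, and $|R_0|\le1$ on the cells around $z$ and $z'$. On the good event, apply Eq.~\eqref{eq:obs} to $\psi=R_1$ and $F=-VR_0$. Square it, average, and use Eq.~\eqref{eq:Fmom}. By Cauchy--Schwarz and Eq.~\eqref{eq:fourth}, the complement of the good event contributes at most
\[
\exp\big(-t^{19}/2+Ct^{17}\big)\le1
\]
to $\langle\|R_1\|_{D_0}^2\rangle$. Hence $\CC(z')\le t^K(\CC(z)+1)$. The first bound in Eq.~\eqref{eq:main} absorbs the additive constant. This proves Theorem~\ref{thm:main}. \qed

\end{document}
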